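\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{{\Large On the necessity of the derivability conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Sent}{\mathsf{Sent}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\gdl}[1]{\ulcorner#1\urcorner}
\newcommand{\D}[1]{\mathbf{D#1}}
\newcommand{\DG}[1]{\mathbf{D#1^G}}
\newcommand{\BD}{\mathbf{B_2}}
\newcommand{\SC}{\mathbf{\Sigma_1 C}}
\newcommand{\DCU}{\mathbf{\Delta_0 C^U}}
\newcommand{\PC}{\mathbf{PC}}
\newcommand{\CB}{\mathbf{CB}}
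\newcommand{\LL}{\mathbf{L}}
\newcommand{\LF}{\mathbf{L^{fin}}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\GG}{\mathbf{G2^+}}

\begin{document}

\maketitle

\begin{abstract}
We prove a converse of L\"ob's theorem and of the second incompleteness theorem.
An arithmetical formula satisfies L\"ob's theorem for finite sets of sentences if and only if it contains a formula of the same complexity satisfying the Hilbert--Bernays--L\"ob derivability conditions.
For monotone formulas, this is also equivalent to the second incompleteness theorem for all consistent finite extensions, and to the provability of all Henkin sentences.
We then show that the smaller formula can be taken to be the image of the standard provability predicate of Peano Arithmetic under a recursive isomorphism of Lindenbaum algebras.
Consequently, up to recursive isomorphism, adding the consistency statement is the weakest recursive monotone way, of bounded complexity, of properly strengthening every consistent finite extension of arithmetic.
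\end{abstract}

\section{Introduction}

Whether a theory $T$ proves its own consistency depends on the formula $\Phi(x)$ chosen to express provability.
G\"odel's second incompleteness theorem \cite{Goed31} holds for the standard choice, and it fails for other formulas defining the same set of sentences (see \cite{Fef60}).
Hilbert and Bernays \cite{HB39} were the first to list properties of $\Phi(x)$ from which the theorem follows.
The list in use today is due to L\"ob \cite{Lob55}.

\begin{description}
	\item [$\D{1}$] If $T \vdash \varphi$, then $T \vdash \Phi(\gdl{\varphi})$.
	\item [$\D{2}$] $T \vdash \Phi(\gdl{\varphi \to \psi}) \to (\Phi(\gdl{\varphi}) \to \Phi(\gdl{\psi}))$.
	\item [$\D{3}$] $T \vdash \Phi(\gdl{\varphi}) \to \Phi(\gdl{\Phi(\gdl{\varphi})})$.
\end{description}

From these conditions L\"ob derived that $T \vdash \Phi(\gdl{\varphi}) \to \varphi$ only if $T \vdash \varphi$.
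This solved a problem of Henkin \cite{Hen52}, and it gives the second incompleteness theorem for every consistent finite extension of $T$.
Further sufficient conditions for the unprovability of consistency were found by Jeroslow \cite{Jer73} and others.
Kurahashi \cite{Kur20,Kur25} compared them systematically, added new ones, and showed that several of them are pairwise incomparable.

These results lead from conditions to incompleteness, and it is natural to ask whether one can also go back.
Taken literally, the derivability conditions are not necessary.
There are provability predicates satisfying L\"ob's theorem without $\D{2}$ \cite[Theorem 4.15]{Kur20}, and over weak theories there are natural ones satisfying it without $\D{3}$ \cite{Vis20}.
One source of such examples is trivial.
Say that $\Phi(x)$ \textit{contains} $\Psi(x)$ if $T \vdash \Psi(\gdl{\varphi}) \to \Phi(\gdl{\varphi})$ for every sentence $\varphi$.
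Then L\"ob's theorem passes from $\Psi(x)$ to $\Phi(x)$, while $\D{2}$ and $\D{3}$ need not.
So the question is whether L\"ob's theorem can hold for a formula which does not even contain one satisfying L\"ob's conditions.

We show that it cannot, provided that L\"ob's theorem is stated for finitely many sentences at once.

\begin{description}
	\item [$\LF$] If $\displaystyle T \vdash \bigwedge_{i \leq k} \Phi(\gdl{\varphi_i}) \to \bigwedge_{i \leq k} \varphi_i$, then $\displaystyle T \vdash \bigwedge_{i \leq k} \varphi_i$.
\end{description}

Let $T$ be any consistent recursively axiomatized extension of Peano Arithmetic $\PA$, and let $\Phi(x)$ be any $\Sigma_n$ formula with $n \geq 1$.
Our main result is that the following are equivalent.

\begin{enumerate}
	\item $\Phi(x)$ satisfies $\LF$.
	\item $\Phi(x)$ contains a $\Sigma_n$ formula satisfying $\D{1}$, $\D{2}$ and $\D{3}$.
	\item $\Phi(x)$ contains a $\Sigma_n$ formula which is carried to the standard provability predicate of $\PA$ by a recursive isomorphism between the Lindenbaum algebras of $T$ and $\PA$.
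\end{enumerate}

No derivability condition is assumed of $\Phi(x)$, and no soundness is assumed of $T$.
If $\Phi(x)$ is monotone, which is the first condition of Hilbert and Bernays, then $\LF$ says just that the second incompleteness theorem holds for all consistent finite extensions of $T$.
In this form, therefore, every second incompleteness theorem for a monotone formula is a consequence of G\"odel's theorem for the standard predicate, through a recursive translation of sentences.

There are two earlier results in this direction.
Visser \cite{Vis21} showed that if a modality $\Box$ satisfies $\D{1}$, $\D{2}$ and L\"ob's rule, then the fixed point of $p \mapsto \Box(\varphi \land p)$ defines a stronger modality satisfying all of L\"ob's conditions.
This is essentially the implication from 1 to 2 under the additional assumption $\D{2}$, on which his argument depends.
Walsh \cite{Wal20}, continuing work with Montalb\'an \cite{MW19}, showed for sound $T$ that a recursive monotone operator of bounded complexity is either trivial or at least as strong as the consistency operator on all sentences implying a certain true sentence.
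The restriction to such sentences cannot simply be dropped, because of slow consistency \cite{FRW13}.
The implication from 1 to 3 shows that, for operators which are nowhere trivial, it can be dropped once we allow a recursive automorphism.

In Section \ref{Sec:DC}, we introduce the conditions, state the two main theorems, and derive their consequences.
Among these is that the four incomparable sets of conditions of \cite{Kur20} for Hilbert--Bernays' consistency statement all lead to L\"ob's conditions after one step of modus ponens.
The theorems are proved in Sections \ref{Sec:A} and \ref{Sec:B}.
In Section \ref{Sec:W}, we show by examples that the finite sets, the finite extensions and the bound on complexity are all needed.

\section{Derivability conditions and L\"ob's theorem}\label{Sec:DC}

The letters $T$ and $U$ always stand for consistent recursively axiomatized extensions of $\PA$ in the language of arithmetic, and $\N$ is the standard model.
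The letters $\varphi, \psi, \chi, \xi$ range over sentences unless free variables are displayed.
We identify sentences with their G\"odel numbers under a natural numbering.
In particular, a formula is not smaller than its subformulas and not larger than any of its proofs.
The notations $\gdl{\varphi}$, $\gdl{\varphi(\dot{x})}$, $x \mathbin{\dot{\to}} y$ and $\dot{\neg} x$, and the formula $\Sent(x)$, are as in \cite{Kur20}.

Also as in \cite{Kur20}, the classes $\Sigma_n$ are taken to be closed under conjunction, disjunction and bounded quantification, and Boolean combinations of $\Sigma_n$ sentences count as $\Sigma_{n+1}$.
We always assume $n \geq 1$.
Let $\True_{\Sigma_n}(x)$ be the usual partial truth definition, so that $\PA \vdash \True_{\Sigma_n}(\gdl{\varphi}) \leftrightarrow \varphi$ for all $\Sigma_n$ sentences $\varphi$ (see \cite{HP93}).

A formula $\Theta(x)$ is a \textit{provability predicate} of $U$ if, for all $\varphi$, we have $\PA \vdash \Theta(\gdl{\varphi})$ exactly when $U \vdash \varphi$.
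We write $\PR_U(x)$ for a standard $\Sigma_1$ provability predicate of $U$, and $\PR_\emptyset(x)$ for that of predicate calculus.
The sentence $\neg \PR_U(\gdl{\neg \varphi})$ is abbreviated by $\Con_U(\varphi)$.

The formula $\Phi(x)$ is arbitrary.
For a set $X$ of sentences, let $\Phi[X]$ be the set $\{\Phi(\gdl{\varphi}) : \varphi \in X\}$.
We write $T \vdash X$ if $T$ proves every element of $X$.

\subsection{L\"ob's theorem as a condition}

Besides $\D{1}$, $\D{2}$ and $\D{3}$, we use the following conditions from \cite{Kur20}.
We take $T$ itself as the metatheory.

\begin{defn}[Derivability conditions]\leavevmode
\begin{description}
	\item [$\BD$] If $T \vdash \varphi \to \psi$, then $T \vdash \Phi(\gdl{\varphi}) \to \Phi(\gdl{\psi})$.
	\item [$\SC$] $T \vdash \sigma \to \Phi(\gdl{\sigma})$ for every $\Sigma_1$ sentence $\sigma$.
	\item [$\PC$] $T \vdash \PR_\emptyset(\gdl{\varphi}) \to \Phi(\gdl{\varphi})$.
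	\item [$\DCU$] $T \vdash \delta(x) \to \Phi(\gdl{\delta(\dot{x})})$ for every $\Delta_0$ formula $\delta(x)$.
	\item [$\CB$] $T \vdash \Phi(\gdl{\forall x\, \varphi(x)}) \to \forall x\, \Phi(\gdl{\varphi(\dot{x})})$.
	\item [$\DG{2}$] $T \vdash \forall x \forall y (\Sent(x) \land \Sent(y) \land \Phi(x \mathbin{\dot{\to}} y) \land \Phi(x) \to \Phi(y))$.
	\item [$\DG{3}$] $T \vdash \forall x (\Sent(x) \land \Phi(x) \to \Phi(\gdl{\Phi(\dot{x})}))$.
\end{description}
\end{defn}

We also treat the usual conclusions as conditions on $\Phi(x)$.

\begin{defn}\leavevmode
\begin{description}
	\item [$\LF$] For every finite set $X$ of sentences, if $T + \Phi[X] \vdash X$, then $T \vdash X$.
	\item [$\LL$] If $T \vdash \Phi(\gdl{\varphi}) \to \varphi$, then $T \vdash \varphi$.
	\item [$\HH$] If $T \vdash \Phi(\gdl{\varphi}) \leftrightarrow \varphi$, then $T \vdash \varphi$.
	\item [$\GG$] If $T + \chi$ is consistent, then $T + \chi \nvdash \neg \Phi(\gdl{\chi \to 0 \neq 0})$.
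\end{description}
\end{defn}

The condition $\HH$ says that all Henkin sentences are provable.
The condition $\GG$ is the second incompleteness theorem for the finite extensions of $T$.

\begin{prop}\label{P1}\leavevmode
\begin{enumerate}
	\item $\D{1}$, $\D{2}$ and $\D{3} \Rightarrow \LF$.
	\item If $\Phi(x)$ contains a formula satisfying $\LF$, then $\Phi(x)$ satisfies $\LF$.
	\item $\LF \Rightarrow \D{1}$.
	\item If $\Phi(x)$ satisfies $\LF$, then $T + \{\Phi(\gdl{\varphi}) : \varphi \text{ is a sentence}\}$ is consistent.
\end{enumerate}
\end{prop}
\begin{proof}
1. By $\D{1}$ and $\D{2}$, we have $T + \Phi(\gdl{\bigwedge X}) \vdash \Phi[X]$.
Now apply L\"ob's theorem to $\bigwedge X$.

2. If $\Phi(x)$ contains $\Psi(x)$, then $T + \Psi[X] \vdash \Phi[X]$.

3. Suppose $T \vdash \varphi$, and let $X = \{\varphi, \Phi(\gdl{\varphi})\}$.
Then $T + \Phi[X] \vdash X$, and so $T \vdash \Phi(\gdl{\varphi})$.

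4. Otherwise $T + \Phi[X]$ is inconsistent for some finite $X$, which we may assume to contain $0 \neq 0$.
Then $\LF$ gives $T \vdash 0 \neq 0$.
\end{proof}

\begin{prop}\label{P2}
If $\Phi(x)$ satisfies $\BD$, then $\LF$, $\LL$, $\HH$ and $\GG$ are equivalent.
\end{prop}
\begin{proof}
Clearly $\LF \Rightarrow \LL \Rightarrow \HH$.
By $\BD$, we have $T + \Phi(\gdl{\bigwedge X}) \vdash \Phi[X]$, and hence $\LL \Rightarrow \LF$.

If $\chi$ is equivalent to $\neg \varphi$, then $T \vdash \Phi(\gdl{\chi \to 0 \neq 0}) \leftrightarrow \Phi(\gdl{\varphi})$ by $\BD$.
So $\GG$ for $\chi$ is the contrapositive of $\LL$ for $\varphi$.

Finally, assume $\HH$ and $T \vdash \Phi(\gdl{\varphi}) \to \varphi$.
Take $\psi$ with $\PA \vdash \psi \leftrightarrow \Phi(\gdl{\psi \land \varphi})$.
By $\BD$, we get $T \vdash \psi \to \Phi(\gdl{\varphi})$, and so $T \vdash \psi \to \varphi$.
Thus $\psi \land \varphi$ is equivalent to $\psi$, and $T \vdash \psi \leftrightarrow \Phi(\gdl{\psi})$ by $\BD$.
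Then $\HH$ gives $T \vdash \psi$, and therefore $T \vdash \varphi$.
\end{proof}

\subsection{The converse theorems}

Our first theorem recovers the derivability conditions, even in their global form.
It is proved in Section \ref{Sec:A}.

\begin{thm}\label{A}
Every $\Sigma_n$ formula $\Phi(x)$ satisfying $\LF$ contains a $\Sigma_n$ formula $\Psi(x)$ satisfying $\D{1}$, $\DG{2}$ and $\DG{3}$.
If $\Phi(x)$ is a provability predicate of $T$, then so is $\Psi(x)$.
\end{thm}

The second theorem recovers the standard provability predicate itself, in the following sense.

\begin{defn}\leavevmode
\begin{enumerate}
	\item A \textit{recursive isomorphism} from a theory $V$ to a theory $W$ is a total recursive map $h$ on sentences which induces an isomorphism of their Lindenbaum algebras.
	That is, $V \vdash \varphi$ if and only if $W \vdash h(\varphi)$, the map $h$ commutes with the propositional connectives up to $W$-provable equivalence, and every sentence is $W$-provably equivalent to a value of $h$.
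	\item A formula $\Psi(x)$ is a \textit{copy} of $(U, \Theta)$ if there is a recursive isomorphism $h$ from $T$ to $U$ such that for all $\varphi$,
\[
	U \vdash h(\Psi(\gdl{\varphi})) \leftrightarrow \Theta(\gdl{h(\varphi)}).
\]
\end{enumerate}
\end{defn}

\begin{thm}\label{B}
Let $\Phi(x)$ be a $\Sigma_n$ formula satisfying $\LF$.
Let $U$ be $\Sigma_1$-sound, and let $\Theta(x)$ be any $\Sigma_1$ provability predicate of $U$.
Then $\Phi(x)$ contains a $\Sigma_n$ formula $\Psi(x)$ which is a copy of $(U, \Theta)$.
Moreover, the following can be ensured.
\begin{enumerate}
	\item If $\Phi(x)$ is a provability predicate of $T$, then so is $\Psi(x)$.
	\item If $T$ and $U$ are true in $\N$, then the isomorphism $h$ satisfies $\N \models \varphi \leftrightarrow h(\varphi)$ for all $\varphi$.
\end{enumerate}
\end{thm}

This is proved in Section \ref{Sec:B}.
We obtain the equivalence announced in the introduction.

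\begin{cor}\label{Main}
For any $\Sigma_n$ formula $\Phi(x)$, the following are equivalent:
\begin{enumerate}
	\item $\Phi(x)$ satisfies $\LF$.
	\item $\Phi(x)$ contains a $\Sigma_n$ formula satisfying $\D{1}$, $\D{2}$ and $\D{3}$.
	\item $\Phi(x)$ contains a $\Sigma_n$ copy of $(\PA, \PR_\PA)$.
	\item $\Phi(x)$ contains a $\Sigma_n$ copy of $(U, \Theta)$ for every $\Sigma_1$-sound $U$ and every $\Sigma_1$ provability predicate $\Theta(x)$ of $U$.
\end{enumerate}
If $\Phi(x)$ satisfies $\BD$, then these are also equivalent to each of $\LL$, $\HH$ and $\GG$.
\end{cor}
\begin{proof}
$(1 \Rightarrow 4)$ is Theorem \ref{B}, and $(4 \Rightarrow 3)$ is trivial.

$(3 \Rightarrow 2)$: The predicate $\PR_\PA(x)$ induces an operation $\Box$ on the Lindenbaum algebra of $\PA$ with $\Box 1 = 1$, $\Box(a \to b) \leq \Box a \to \Box b$ and $\Box a \leq \Box \Box a$.
A copy induces the corresponding operation on the isomorphic Lindenbaum algebra of $T$.
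For this operation, the three laws are $\D{1}$, $\D{2}$ and $\D{3}$.

$(2 \Rightarrow 1)$ follows from clauses 1 and 2 of Proposition \ref{P1}.
The last statement is Proposition \ref{P2}.
\end{proof}

\subsection{Consequences}

A map $g$ on sentences is \textit{monotone} if $T \vdash \varphi \to \psi$ implies $T \vdash g(\varphi) \to g(\psi)$.
We call $g$ a \textit{jump} for $T$ if it is recursive and monotone, and $T + \varphi \nvdash g(\varphi)$ whenever $T + \varphi$ is consistent.
A jump is \textit{bounded} if all its values lie in a single class $\Sigma_n$.
The second incompleteness theorem says that $\varphi \mapsto \Con_T(\varphi)$ is a bounded jump.
Up to isomorphism, consistency is the weakest one.

\begin{cor}\label{Jump}
Let $g$ be a bounded jump for $T$, and let $U$ be $\Sigma_1$-sound.
Then there is a recursive isomorphism $h$ from $T$ to $U$ such that for all $\varphi$,
\[
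	U \vdash h(g(\varphi)) \to \Con_U(h(\varphi)).
\]
If $T$ and $U$ are true in $\N$, then $h$ can be chosen to preserve truth.
\end{cor}
\begin{proof}
Suppose the values of $g$ are $\Sigma_n$, and let $\gamma(x, y)$ be a $\Sigma_1$ formula representing the function $g$ in $\PA$.
Let $\Phi(x)$ be $\exists y (\gamma(\dot{\neg} x, y) \land \neg \True_{\Sigma_n}(y))$.
Then $\PA \vdash \Phi(\gdl{\varphi}) \leftrightarrow \neg g(\neg \varphi)$.
So $\Phi(x)$ satisfies $\BD$ and $\LL$, and hence $\LF$.
Theorem \ref{B} gives an isomorphism $h$ with $U \vdash \PR_U(\gdl{h(\neg \varphi)}) \to h(\Phi(\gdl{\neg \varphi}))$.
In $U$, the antecedent is equivalent to $\neg \Con_U(h(\varphi))$ and the consequent to $\neg h(g(\varphi))$.
\end{proof}

Shavrukov \cite{Sha93a} proved that the Lindenbaum algebras of $\PA$ and $\mathsf{ZF}$, equipped with their standard provability operators, are not isomorphic.
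Such differences between theories disappear if the predicate is only required to satisfy L\"ob's conditions.

\begin{cor}
Every $T$ has a $\Sigma_1$ provability predicate satisfying $\D{1}$, $\D{2}$ and $\D{3}$ which is contained in $\PR_T(x)$ and is a copy of $(\PA, \PR_\PA)$.
\end{cor}
\begin{proof}
Apply Theorem \ref{B} to $\PR_T(x)$, with $(U, \Theta) = (\PA, \PR_\PA)$.
\end{proof}

For $\Sigma_1$ formulas satisfying $\D{1}$, each of $\{\SC\}$, $\{\PC\}$, $\{\BD, \D{3}\}$ and $\{\BD, \CB, \DCU\}$ makes Hilbert--Bernays' consistency statement unprovable.
These sets are pairwise incomparable, and none of them makes $\neg \Phi(\gdl{0 \neq 0})$ unprovable \cite{Kur20}.
Nevertheless, they all fall under Corollary \ref{Main}.
Let
\[
	\Phi^{\mathrm{mp}}(x) :\equiv \exists y (\Sent(y) \land \Phi(y) \land \Phi(y \mathbin{\dot{\to}} x)).
\]
If the negation of $\varphi$ is written as $\varphi \to 0 \neq 0$, then $\neg \Phi^{\mathrm{mp}}(\gdl{0 \neq 0})$ is Hilbert--Bernays' statement that no sentence is provable together with its negation.

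\begin{cor}
Let $\Phi(x)$ be a $\Sigma_1$ formula satisfying $\D{1}$ and one of the four sets above.
Then $\Phi^{\mathrm{mp}}(x)$ contains a $\Sigma_1$ copy of $(\PA, \PR_\PA)$.
\end{cor}
\begin{proof}
We verify $\LF$ by adapting the arguments in \cite[Section 2]{Kur20}.
Let $X$ be finite, let $\varphi$ be $\bigwedge X$, and suppose $T + \Phi^{\mathrm{mp}}[X] \vdash \varphi$.
It suffices to find a sentence $\sigma$ with the following two properties, since together they give $T \vdash \varphi$:
\begin{itemize}
	\item[(a)] $T + \sigma \vdash \Phi^{\mathrm{mp}}[X]$.
	\item[(b)] If $T \vdash \sigma \to \varphi$, then $T \vdash \sigma$.
\end{itemize}
In each case below, (b) follows at once from $\D{1}$ and the choice of $\sigma$.
We check (a), with $\xi$ ranging over $X$.

Case 1: $\SC$ or $\PC$ holds.
For a $\Sigma_1$ sentence $\sigma$, let $\sigma'$ be $\sigma$ under $\SC$.
Under $\PC$, let it be $\bigwedge \mathsf{Q} \to \sigma$, where $\mathsf{Q}$ is Robinson's arithmetic.
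Then $T \vdash \sigma \to \Phi(\gdl{\sigma'})$, in the second case by the formalized $\Sigma_1$-completeness of $\mathsf{Q}$.
So (a) holds for a $\Sigma_1$ sentence $\sigma$ with $\PA \vdash \sigma \leftrightarrow \bigwedge_{\xi \in X} \Phi(\gdl{\sigma' \to \xi})$.

Case 2: $\BD$ and $\D{3}$ hold.
Take $\psi$ with $\PA \vdash \psi \leftrightarrow (\Phi(\gdl{\psi}) \to \varphi)$, and let $\sigma$ be $\Phi(\gdl{\psi})$.
Then $T + \sigma$ proves $\Phi(\gdl{\sigma})$ by $\D{3}$, and it proves $\Phi(\gdl{\sigma \to \xi})$ by $\BD$.

Case 3: $\BD$, $\CB$ and $\DCU$ hold.
Take $\sigma$ with $\PA \vdash \sigma \leftrightarrow \Phi(\gdl{\sigma \to \varphi})$, and a $\Delta_0$ formula $\delta(x)$ with $\PA \vdash \sigma \leftrightarrow \exists x\, \delta(x)$.
Then $T + \sigma$ proves $\forall x\, \Phi(\gdl{\delta(\dot{x}) \to \xi})$ by $\BD$ and $\CB$, and it proves $\exists x\, \Phi(\gdl{\delta(\dot{x})})$ by $\DCU$.
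\end{proof}

\section{Proof of Theorem \ref{A}}\label{Sec:A}

We close finite sets of theorems under modus ponens and necessitation, as in Visser \cite[Section 5]{Vis16} and Kurahashi \cite[Proposition 4.12]{Kur20}.
The new point is that such a closure is admitted only if $\Phi(x)$ holds of its small elements.
This requirement is circular, and $\LF$ is what is needed to show that it is met.

Let $\Psi(x)$ be any formula which begins with an existential quantifier and has $x$ as its only free variable.
For each $m$, let $C_m$ be the least set containing all sentences with a $T$-proof $\leq m$ and closed under the rules
\[
	\dfrac{\varphi \qquad \varphi \to \psi}{\psi} \qquad \text{and} \qquad \dfrac{\varphi}{\Psi(\gdl{\varphi})}.
\]

\begin{lem}\label{Dec}
Every $\varphi \in C_m$ has a derivation all of whose lines are $\leq \max\{m, \varphi\}$.
\end{lem}
\begin{proof}
The second rule never produces an implication.
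So, by induction on derivations, every implication in $C_m$ is a subformula of a sentence with a $T$-proof $\leq m$.
Hence both premises of any application of the first rule are $\leq m$.
The premise of the second rule is smaller than its conclusion.
The lemma follows by backward induction along a derivation of $\varphi$ without unused lines.
\end{proof}

Thus the relation $\varphi \in C_m$ is primitive recursive in $\Psi$, $m$ and $\varphi$.
Lemma \ref{Dec} can be formalized in $\PA$.
So the natural $\Delta_1$ formula $x \in C_y$, which has the parameter $\gdl{\Psi}$, provably defines sets that increase with $y$ and are closed under both rules.

\begin{proof}[Proof of Theorem \ref{A}]
By the Fixed Point Lemma, choose a $\Sigma_n$ formula $\Psi(x)$ of the above form such that
\[
	\PA \vdash \Psi(x) \leftrightarrow \exists y (x \in C_y \land G(y)),
\]
where $G(y) :\equiv \forall z \leq y\, (z \in C_y \to \Phi(z))$.
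The condition $\DG{3}$ holds because $C_y$ is closed under the second rule.
For $\DG{2}$, take the larger of the witnesses for the two premises and use the first rule.

We claim that for every $m$,
\begin{align}\label{eqA}
	T \vdash G(\overline{m}) \quad \text{and} \quad T \vdash C_m.
\end{align}
First, $T + G(\overline{m}) \vdash C_m$ by induction on derivations.
Only the second rule needs comment.
If $\varphi \in C_m$, then $\PA$ proves this fact, and so $\PA + G(\overline{m}) \vdash \Psi(\gdl{\varphi})$.
Now let $X$ be the finite set $\{\varphi \in C_m : \varphi \leq m\}$.
Then $\PA \vdash G(\overline{m}) \leftrightarrow \bigwedge \Phi[X]$, and hence $T + \Phi[X] \vdash X$.
By $\LF$, we obtain $T \vdash X$.
By Proposition \ref{P1}.3, $T \vdash \Phi[X]$.
This proves (\ref{eqA}).

If $T \vdash \varphi$, then $\varphi \in C_m$ for some $m$, and so $T \vdash \Psi(\gdl{\varphi})$ by (\ref{eqA}).
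Thus $\Psi(x)$ satisfies $\D{1}$.

Next, we show $T \vdash \Psi(\gdl{\varphi}) \to \Phi(\gdl{\varphi})$.
Let $m$ be the G\"odel number of $\varphi$.
If $\varphi \in C_m$, then $T \vdash \varphi$ by (\ref{eqA}), and so $T \vdash \Phi(\gdl{\varphi})$.
If $\varphi \notin C_m$, then $\PA \vdash \gdl{\varphi} \in C_y \to \gdl{\varphi} \leq y$.
Hence $\PA \vdash \gdl{\varphi} \in C_y \land G(y) \to \Phi(\gdl{\varphi})$, as required.

Finally, suppose that $\Phi(x)$ is a provability predicate of $T$.
Then $\PA \vdash \Phi[X]$ in the proof of (\ref{eqA}), so $\PA \vdash G(\overline{m})$ for all $m$.
Thus $T \vdash \varphi$ implies $\PA \vdash \Psi(\gdl{\varphi})$.
Conversely, if $\PA \vdash \Psi(\gdl{\varphi})$, then $\varphi$ lies in some $C_m$ because $\PA$ is true in $\N$, and so $T \vdash \varphi$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{Sec:B}

The proof has two parts.
First, we show that a recursively enumerable (r.e.) correspondence between sentences of bounded complexity extends to a recursive isomorphism, between two theories which may be stronger than $T$ and $U$.
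Then we construct $\Psi(x)$ so that the intended correspondence strengthens neither theory.

\subsection{Isomorphisms with prescribed values}

We write $\psi^1$ for $\psi$ and $\psi^0$ for $\neg \psi$.
The following lemma is a variant of Solovay's construction of doubly partially conservative sentences (see \cite{Gua79} and \cite[Chapter 5]{Lin03}).

\begin{lem}\label{Split}
Let $W$ be an r.e.~extension of $\PA$, not necessarily consistent.
Let $X_0$ and $X_1$ be r.e.~sets of $\Sigma_m$ sentences such that every model of $W$ satisfies $X_0$ or satisfies $X_1$.
Let $\varphi$ be a sentence.
From $m$, $\varphi$ and indices of $W$, $X_0$ and $X_1$, we can compute a sentence $\psi$ with the following properties:
\begin{enumerate}
	\item $W + \psi^j \vdash X_j$ for $j = 0, 1$.
	\item For $j = 0, 1$, every $\Sigma_m$ sentence provable in $W + \psi^j$ is provable in $W + X_j$.
	\item If $\N \models W + X_j + \varphi^j$, then $\N \models \psi^j$.
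\end{enumerate}
\end{lem}
\begin{proof}
Given a sentence $\psi$, let
\[
	Y_i = X_{1-i} \cup \{\gamma \in \Sigma_m : W + \psi^i \vdash \gamma\} \qquad (i = 0, 1).
\]
Let $(\gamma_s, i_s)_{s \in \omega}$ list, with repetitions, all pairs $(\gamma, i)$ such that $\gamma \in Y_i$.
We take this list to be primitive recursive, uniformly in $\psi$ and the given data.
By the Fixed Point Lemma, choose $\psi$ to be $\PA$-provably equivalent to the following statement:
\begin{quote}
Either $\neg \True_{\Sigma_m}(\gamma_s)$ holds for some $s$, and $i_s = 1$ for the least such $s$; or there is no such $s$, and $\varphi$ holds.
\end{quote}
We claim the following.
\begin{itemize}
	\item[$(*)$] If $K \models W$ and some element of $Y_0 \cup Y_1$ is false in $K$, then there is $i$ such that $K \models \psi^i$ and $K \not\models X_{1-i}$.
\end{itemize}
Let $s$ be the least natural number with $K \models \neg \gamma_s$, and let $i = i_s$.
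Then $K \models \psi^i$ by the choice of $\psi$.
Hence $\gamma_s$ is not provable in $W + \psi^i$, and so $\gamma_s \in X_{1-i}$.
This proves $(*)$.

1. Suppose $K \models W$ and $K \not\models X_j$, and take $i$ as in $(*)$.
Since $K$ satisfies one of $X_0$ and $X_1$, we have $1 - i = j$.
Thus $K \not\models \psi^j$.

2. Let $\gamma$ be a $\Sigma_m$ theorem of $W + \psi^j$, and suppose $K \models W + X_j + \neg \gamma$.
Take $i$ as in $(*)$.
Since $K \models X_j$, we have $i = j$.
Then $K \models \psi^j$, and so $K \models \gamma$, a contradiction.

3. If all $\gamma_s$ are true in $\N$, then $\N \models \psi \leftrightarrow \varphi$.
Otherwise $(*)$ applies to $\N$, and again $i = j$.
\end{proof}

\begin{defn}
Let $R$ be a set of pairs of sentences.
\begin{enumerate}
	\item An \textit{$R$-pair} is a pair $(M, N)$ of models $M \models T$ and $N \models U$ such that for all $(\alpha, \beta) \in R$, we have $M \models \alpha$ if and only if $N \models \beta$.
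	\item $T_R$ is the set of sentences true in $M$ for every $R$-pair $(M, N)$, and $U_R$ is the set of sentences true in $N$ for every $R$-pair $(M, N)$.
\end{enumerate}
\end{defn}

The $R$-pairs are the models of a two-sorted first-order theory $V_R$.
Its axioms are those of $T$ on the left sort, those of $U$ on the right sort, and the equivalences given by $R$.
By the completeness theorem, if $R$ is r.e., then $T_R$ and $U_R$ are r.e., uniformly in an index of $R$.

Every model $M$ of $T_R$ is the left component of an $R$-pair.
Indeed, by compactness there is an $R$-pair $(M', N)$ with $M'$ elementarily equivalent to $M$, and then $(M, N)$ is an $R$-pair.
Similarly, every model of $U_R$ is a right component.

\begin{lem}\label{Step}
Let $R$ be an r.e.~set of pairs of $\Sigma_m$ sentences, and let $\varphi$ be any sentence.
From $m$, $\varphi$ and an index of $R$, we can compute a sentence $\psi$ such that $R' = R \cup \{(\varphi, \psi)\}$ satisfies $T_{R'} = T_R$ and $U_{R'} = U_R$.
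If $(\N, \N)$ is an $R$-pair, then it is an $R'$-pair.
\end{lem}
\begin{proof}
Let $B$ be the set of Boolean combinations of $\Sigma_m$ sentences.
For a model $N$, let $B(N)$ be the set of elements of $B$ true in $N$.
Notice that in an $R$-pair $(M, N)$, we may replace $N$ by any model of $U + B(N)$.

For $i = 0, 1$, let $X_i$ be the set of all $\gamma \in B$ which are true in $N$ for every $R$-pair $(M, N)$ with $M \models \varphi^i$.
These are uniformly r.e.~sets of $\Sigma_{m+1}$ sentences.
Every model of $U_R$ satisfies $X_0$ or $X_1$, because it is a right component.
Let $\psi$ be given by Lemma \ref{Split} for $W = U_R$, the class $\Sigma_{m+1}$ and the sentence $\varphi$.
It suffices to show that every model of $U_R$ or of $T_R$ is the corresponding component of an $R'$-pair.

Let $N \models U_R + \psi^i$.
Then $N \models X_i$ by Lemma \ref{Split}.1.
So $V_R$ is consistent with $\varphi^i$ on the left together with $B(N)$ on the right.
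For otherwise $\neg \gamma \in X_i$ for some $\gamma \in B(N)$.
Hence there is an $R$-pair $(M, N)$ with $M \models \varphi^i$, and this is an $R'$-pair.

Let $M \models T_R + \varphi^i$, and take an $R$-pair $(M, N)$.
Then $N \models U_R + X_i$.
By Lemma \ref{Split}.2 and compactness, $U_R + \psi^i + B(N)$ has a model $N'$.
Then $(M, N')$ is an $R'$-pair.

If $(\N, \N)$ is an $R$-pair and $\N \models \varphi^i$, then $\N \models U_R + X_i$.
So $\N \models \psi^i$ by Lemma \ref{Split}.3.
\end{proof}

Now we run the back-and-forth argument of Pour-El and Kripke \cite{PK67}.

\begin{lem}\label{Iso}
From $m$ and an index of an r.e.~set $R$ of pairs of $\Sigma_m$ sentences, we can compute an index of a recursive isomorphism $h$ from $T_R$ to $U_R$ such that
\[
	U_R \vdash h(\alpha) \leftrightarrow \beta \quad \text{for all}\ (\alpha, \beta) \in R.
\]
If $(\N, \N)$ is an $R$-pair, then $\N \models \varphi \leftrightarrow h(\varphi)$ for all $\varphi$.
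\end{lem}
\begin{proof}
Let $\varphi_0, \varphi_1, \ldots$ list all sentences, and let $R_0 = R$.
Obtain $R_{2s+1}$ from $R_{2s}$ by adding a pair $(\varphi_s, h(\varphi_s))$ according to Lemma \ref{Step}.
Obtain $R_{2s+2}$ from $R_{2s+1}$ by adding a pair $(k(\varphi_s), \varphi_s)$ according to the same lemma with the two sides interchanged.
Each $R_s$ is a finite extension of $R$, so we can compute an index of it and a bound on the complexity of its sentences.
Thus $h$ is total recursive, even if there are no $R$-pairs.

Let $R_\omega = \bigcup_s R_s$.
By compactness, $T_{R_\omega} = T_R$ and $U_{R_\omega} = U_R$.
In every $R_\omega$-pair $(M, N)$, we have for all $\varphi$
\[
	M \models \varphi \iff N \models h(\varphi), \qquad N \models \varphi \iff M \models k(\varphi).
\]
It follows that $T_R \vdash \varphi$ if and only if $U_R \vdash h(\varphi)$, that $h$ commutes with the connectives over $U_R$, and that $U_R \vdash h(k(\varphi)) \leftrightarrow \varphi$.
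Since $R \subseteq R_\omega$, it also follows that $U_R \vdash h(\alpha) \leftrightarrow \beta$ for $(\alpha, \beta) \in R$.
Finally, if $(\N, \N)$ is an $R$-pair, then it is an $R_\omega$-pair.
\end{proof}

\subsection{Construction of the copy}

Fix $\Phi(x)$, $U$ and $\Theta(x)$ as in Theorem \ref{B}.
For the moment, let $\Psi(x)$ be an arbitrary $\Sigma_n$ formula.
Everything below is defined effectively from $\Psi(x)$, and afterwards we take a fixed point.

Regard every number as an index of an r.e.~set of pairs of $\Sigma_n$ sentences.
Lemma \ref{Iso} assigns a total recursive map to each index.
So the recursion theorem gives, primitive recursively in $\Psi$, an index of a set $R$ such that
\[
	R = \{(\Psi(\gdl{\varphi}), \Theta(\gdl{h(\varphi)})) : \varphi\ \text{is a sentence}\},
\]
where $h$ is the isomorphism from $T_R$ to $U_R$ assigned to this very index.
Our task is to arrange that $T_R$ and $U_R$ have no more theorems than $T$ and $U$, and that $\Phi(x)$ contains $\Psi(x)$.

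A \textit{clause} is a pair $c = (A, B)$ of finite sets of sentences.
A set $Z$ of sentences \textit{satisfies} $c$ if $A \subseteq Z$ implies $B \cap Z \neq \emptyset$.
We associate two sentences with $c$:
\begin{align*}
	c^\Psi & :\equiv \bigwedge_{\varphi \in A} \Psi(\gdl{\varphi}) \to \bigvee_{\varphi \in B} \Psi(\gdl{\varphi}), \\
	c^\Theta & :\equiv \bigwedge_{\varphi \in A} \Theta(\gdl{h(\varphi)}) \to \bigvee_{\varphi \in B} \Theta(\gdl{h(\varphi)}).
\end{align*}
Consider the r.e.~sets
\[
	\mathcal{T} = \{c : T \vdash c^\Psi\}, \quad \mathcal{U} = \{c : U \vdash c^\Theta\}, \quad P = \{\varphi : \N \models \Theta(\gdl{h(\varphi)})\}.
\]
Let $\mathcal{T}_j$, $\mathcal{U}_j$ and $P_j$ be their finite parts enumerated within $j$ steps.
We note two facts about $P$.
\begin{itemize}
	\item[(P1)] $P$ satisfies every clause in $\mathcal{U}$.
	\item[(P2)] If $\varphi \in P$, then $T_R \vdash \varphi$.
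\end{itemize}
For (P1), let $(A, B) \in \mathcal{U}$ and $A \subseteq P$.
By $\Sigma_1$-completeness, $U$ proves $\bigvee_{\varphi \in B} \Theta(\gdl{h(\varphi)})$, and this sentence is true because $U$ is $\Sigma_1$-sound.
For (P2), if $\varphi \in P$, then $\PA \vdash \Theta(\gdl{h(\varphi)})$, and so $U \vdash h(\varphi)$.
Hence $U_R \vdash h(\varphi)$, which means $T_R \vdash \varphi$.

We define finite sets $Z_0 \subseteq Z_1 \subseteq \cdots$ of sentences and numbers $l_0 \leq l_1 \leq \cdots$ by the following procedure.
Put $Z_{-1} = \emptyset$ and $l_0 = 0$.
At stage $j$, we distinguish two cases.

\begin{description}
	\item [Case 1:] Some finite set $Z \supseteq Z_{j-1}$ satisfies all clauses in $\mathcal{U}_j$ but not all clauses in $\mathcal{T}_j$.
	Let $Z_j$ be the first such set.
	The procedure then stops, and there are no further stages.
	\item [Case 2:] Otherwise.
	Search for the least $t \geq j$ such that $P_t$ includes $Z_{j-1}$ and satisfies all clauses in $\mathcal{U}_j$, and let $Z_j = P_t$.
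	If every $\varphi \in Z_j$ with $\varphi < l_j$ has a $T$-proof $\leq j$, let $l_{j+1} = l_j + 1$.
	If not, let $l_{j+1} = l_j$.
\end{description}

Which case applies is decidable, since only the sentences occurring in $Z_{j-1}$, $\mathcal{U}_j$ and $\mathcal{T}_j$ matter.
Case 1 uses the familiar device of doing what $T$ proves will not be done (compare \cite{Kri62,Sha93b}).
The numbers $l_j$ are what will let us apply $\LF$, which concerns only finite sets.

We say that stage $j$ is \textit{completed} if $Z_j$ is defined.
Directly from the description of the procedure, $\PA$ proves that $Z_j$ and $l_j$ are nondecreasing along the completed stages, and that $Z_j$ satisfies all clauses in $\mathcal{U}_j$ whenever stage $j$ is completed.
We do not need $\PA$ to prove that all stages are completed, or anything about $h$.

We say that $j$ is \textit{approved} if stage $j$ is completed and
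\[
	\forall y < l_j\, (y \in Z_j \to \Phi(y)).
\]
This is expressed by a $\Sigma_n$ formula with the parameter $\gdl{\Psi}$.
By the Fixed Point Lemma, we now fix a $\Sigma_n$ formula $\Psi(x)$ such that
\begin{align}\label{eqB}
	\PA \vdash \Psi(x) \leftrightarrow \exists j\, (j\ \text{is approved} \land x \in Z_j).
\end{align}

\begin{lem}\label{L1}
In $\N$, Case 1 never occurs, every stage is completed, and $\bigcup_j Z_j = P$.
\end{lem}
\begin{proof}
As long as Case 1 has not occurred, $Z_{j-1} \subseteq P$, and so the search in Case 2 succeeds by (P1).
Suppose that Case 1 occurs at stage $j$.
Then $\PA$ proves that the completed stages are exactly $0, \ldots, j$, and it verifies the values of $Z_0, \ldots, Z_j$.
By Proposition \ref{P1}.4, there is a model $M$ of $T$ satisfying $\Phi(\gdl{\varphi})$ for all sentences $\varphi$.
Stage $j$ is approved in $M$.
So by (\ref{eqB}), $M \models \Psi(\gdl{\varphi})$ if and only if $\varphi \in Z_j$.
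Since $Z_j$ fails to satisfy some $c \in \mathcal{T}$, we get $M \models \neg c^\Psi$, a contradiction.

Therefore $P_j \subseteq Z_j \subseteq P$ for all $j$.
\end{proof}

\begin{lem}\label{L2}
$U \vdash U_R$.
\end{lem}
\begin{proof}
Let $N \models U$, and let $Z = \{\varphi : N \models \Theta(\gdl{h(\varphi)})\}$.
Then $Z \supseteq P$, and $Z$ satisfies every clause in $\mathcal{U}$.
If $Z$ failed to satisfy a clause in some $\mathcal{T}_j$, then its restriction to the sentences occurring in $Z_{j-1}$, $\mathcal{U}_j$ and $\mathcal{T}_j$ would witness Case 1 at stage $j$.
So $Z$ satisfies every clause in $\mathcal{T}$.
By compactness, the theory
\[
	T + \{\Psi(\gdl{\varphi}) : \varphi \in Z\} + \{\neg \Psi(\gdl{\varphi}) : \varphi \notin Z\}
\]
has a model $M$.
Then $(M, N)$ is an $R$-pair, and so $N \models U_R$.
\end{proof}

Let $l = \sup_j l_j \leq \omega$, and let $X = \{\varphi \in P : \varphi < l\}$.

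\begin{lem}\label{L3}
$T + \Phi[X] \vdash T_R$.
\end{lem}
\begin{proof}
Let $M \models T + \Phi[X]$, and let $Z = \{\varphi : M \models \Psi(\gdl{\varphi})\}$.
By Lemma \ref{L1}, every standard stage is approved in $M$.

We show that $Z$ satisfies every clause $c = (A, B)$ in $\mathcal{U}$.
Suppose $A \subseteq Z$.
For each $\varphi \in A$, choose a stage of $M$, possibly nonstandard, which witnesses $\Psi(\gdl{\varphi})$ in (\ref{eqB}).
Choose also a standard $k$ with $c \in \mathcal{U}_k$.
Let $j$ be the largest of $k$ and these finitely many stages.
Then in $M$, the stage $j$ is approved, $A \subseteq Z_j$ and $c \in \mathcal{U}_j$.
Since $Z_j$ satisfies the clauses in $\mathcal{U}_j$, it contains some $\varphi \in B$.
This $\varphi$ belongs to $Z$.

By compactness, the theory
\[
	U + \{\Theta(\gdl{h(\varphi)}) : \varphi \in Z\} + \{\neg \Theta(\gdl{h(\varphi)}) : \varphi \notin Z\}
\]
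has a model $N$.
Then $(M, N)$ is an $R$-pair, and so $M \models T_R$.
\end{proof}

The next lemma is the essential application of $\LF$.

\begin{lem}\label{L4}
We have $l = \omega$, $T \vdash P$ and $T \vdash T_R$.
\end{lem}
\begin{proof}
Suppose that $l$ is finite, so that $X$ is finite.
By (P2) and Lemma \ref{L3}, $T + \Phi[X] \vdash X$.
By $\LF$, we obtain $T \vdash X$.
Take $j$ so large that $l_j = l$ and every element of $X$ has a $T$-proof $\leq j$.
Every $\varphi \in Z_j$ with $\varphi < l_j$ belongs to $X$.
Hence $l_{j+1} = l + 1$, a contradiction.

So $l = \omega$ and $X = P$.
Let $\varphi \in P$.
For all large $j$, we have $\varphi \in Z_j$ and $\varphi < l_j$.
For some such $j$, we also have $l_{j+1} > l_j$, and hence $T \vdash \varphi$.
Then $T \vdash \Phi[X]$ by Proposition \ref{P1}.3, and $T \vdash T_R$ by Lemma \ref{L3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
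By definition, $T_R$ includes $T$ and $U_R$ includes $U$.
So by Lemmas \ref{L2} and \ref{L4}, $h$ is a recursive isomorphism from $T$ to $U$.
By Lemma \ref{Iso} and the choice of $R$, we have $U \vdash h(\Psi(\gdl{\varphi})) \leftrightarrow \Theta(\gdl{h(\varphi)})$ for all $\varphi$.
Thus $\Psi(x)$ is a copy of $(U, \Theta)$.

We show $T \vdash \Psi(\gdl{\varphi}) \to \Phi(\gdl{\varphi})$.
If $\varphi \in P$, then $T \vdash \varphi$, and so $T \vdash \Phi(\gdl{\varphi})$.
Suppose $\varphi \notin P$.
Since $l = \omega$, there is $k$ with $\varphi < l_k$, and we have $\varphi \notin Z_k$.
Argue in $\PA$.
If $j$ is approved and $\gdl{\varphi} \in Z_j$, then $j > \overline{k}$.
Hence $\gdl{\varphi} < l_j$, and $\Phi(\gdl{\varphi})$ holds because $j$ is approved.
Therefore $\Phi(x)$ contains $\Psi(x)$.

For the two additional clauses, notice that $P$ is exactly the set of sentences provable in $T$.
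Indeed, $T \vdash P$ by Lemma \ref{L4}, and $T \vdash \varphi$ implies $U \vdash h(\varphi)$, hence $\varphi \in P$.

1. Suppose that $\Phi(x)$ is a provability predicate of $T$.
Then $\PA \vdash \Phi[P]$, so $\PA$ proves of each standard stage that it is approved.
Hence $\PA \vdash \Psi(\gdl{\varphi})$ for $\varphi \in P$.
Conversely, if $\PA \vdash \Psi(\gdl{\varphi})$, then this sentence is true in $\N$, and so $\varphi \in P$.

2. Suppose that $T$ and $U$ are true in $\N$.
Since $T \vdash \Phi[P]$, every stage is approved in $\N$.
Hence $\N \models \Psi(\gdl{\varphi})$ if and only if $\varphi \in P$.
This means that $(\N, \N)$ is an $R$-pair, and so $h$ preserves truth by Lemma \ref{Iso}.
\end{proof}

\section{Witnesses for non-implications}\label{Sec:W}

Two examples from \cite{Kur20} explain the form of our conclusions.
The predicate of \cite[Theorem 4.15]{Kur20} is a disjunction of two standard provability predicates.
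It satisfies $\BD$ and $\LF$ but not $\D{2}$, so we have to pass to a smaller formula.
The predicate of \cite[Proposition 4.12]{Kur20} satisfies $\D{1}$, $\D{2}$ and $\D{3}$ but not $\SC$.
It therefore contains no standard provability predicate, for any numeration of the axioms of $T$, so we have to allow an isomorphism.

We turn to the hypotheses.
Take $\Sigma_1$ formulas $\alpha_0(x)$ and $\alpha_1(x)$ which define recursively inseparable sets and are provably disjoint in $\PA$.
There is $k$ such that $T$ refutes neither $\alpha_0(\overline{k})$ nor $\alpha_1(\overline{k})$, since otherwise a search for refutations would separate the two sets.
Let $\rho_i$ be $\alpha_i(\overline{k})$.
As $\PA \vdash \neg (\rho_0 \land \rho_1)$, both sentences are false in $\N$ and undecidable in $T$.

Our first example shows that finite sets are needed in the absence of $\BD$.

\begin{prop}
There is a $\Sigma_1$ provability predicate of $T$ which satisfies $\LL$ but not $\LF$.
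\end{prop}
\begin{proof}
Let $\xi_0$ and $\xi_1$ be distinct $\PA$-refutable sentences, and let $\Phi(x)$ be
\[
	(\PR_T(x) \land x \neq \gdl{\xi_0} \land x \neq \gdl{\xi_1}) \lor (x = \gdl{\xi_0} \land \rho_0) \lor (x = \gdl{\xi_1} \land \rho_1).
\]
This is a provability predicate of $T$ because $\rho_0$ and $\rho_1$ are false.
The condition $\LL$ holds for $\xi_i$ since $T \nvdash \neg \rho_i$, and it holds for all other sentences by L\"ob's theorem.
But $T + \Phi[\{\xi_0, \xi_1\}]$ is inconsistent, so $\LF$ fails by Proposition \ref{P1}.4.
\end{proof}

The second example shows that the unprovability of consistency in $T$ alone is not enough, even for G\"odel's consistency statement and even under $\D{2}$.

\begin{prop}
There is a $\Sigma_1$ provability predicate $\Phi(x)$ of $T$ satisfying $\D{2}$ such that $T \nvdash \exists x\, \neg \Phi(x)$, but $\Phi(x)$ does not satisfy $\LL$.
\end{prop}
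\begin{proof}
By a theorem of Arai \cite{Ara90} (see \cite[Fact 4.5]{Kur20}), the consistent theory $T + \neg \rho_0$ has a $\Sigma_1$ provability predicate $\PR^A(x)$ for which $\PA$ proves all instances of $\D{2}$ and of $\neg(\PR^A(\gdl{\varphi}) \land \PR^A(\gdl{\neg \varphi}))$.
Let $\Phi(x)$ be $(\PR_T(x) \land \PR^A(x)) \lor \rho_0$.
This is a provability predicate of $T$ satisfying $\D{2}$, and the consistent theory $T + \rho_0$ proves $\forall x\, \Phi(x)$.
Since $\PA \vdash \PR^A(\gdl{\neg \rho_0})$, we have $\PA \vdash \neg \PR^A(\gdl{\rho_0})$.
Hence $T \vdash \Phi(\gdl{\rho_0}) \to \rho_0$, although $T \nvdash \rho_0$.
\end{proof}

Finally, we show that our theorems depend on $\Phi(x)$ being a single formula.
They fail for recursive operations of unbounded complexity, even for those obeying L\"ob's conditions.

\begin{thm}\label{Unb}
There is a recursive map $F$ on sentences with the following properties:
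\begin{enumerate}
	\item $\D{1}$, $\D{2}$ and $\D{3}$ hold over $\PA$ with $F(\varphi)$ in place of $\Phi(\gdl{\varphi})$.
	\item No recursive isomorphism $h$ from $\PA$ to $\PA$ satisfies $\PA \vdash \PR_\PA(\gdl{h(\varphi)}) \to h(F(\varphi))$ for all $\varphi$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $V$ be the extension of $\PA$ by new propositional letters $q_0, q_1, \ldots$ and the axioms $\neg (q_i \land q_j)$ for $i \neq j$.
For a sentence $a$ of $V$, let $a[k]$ be the result of replacing $q_k$ by $0 = 0$ and all other letters by $0 \neq 0$.
Then $V \vdash a$ if and only if $\PA \vdash a[k]$ for all $k$.
Let $r$ be least such that all letters in $a$ have index less than $r$, and put
\[
	\Box a :\equiv \bigwedge_{i \leq r} (q_0 \lor \cdots \lor q_i \lor a[i]).
\]
Then $(\Box a)[k]$ is equivalent to $\bigwedge_{i < k} a[i]$.
It follows that $\Box$ satisfies the three conditions over $V$.

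By the theorem of Pour-El and Kripke \cite{PK67}, any two effectively inseparable r.e.~theories are recursively isomorphic.
This applies to $V$ and $\PA$, and we let $F$ be the image of $\Box$ under such an isomorphism.
Then clause 1 holds.
If clause 2 fails, then there is a recursive isomorphism $h$ from $V$ to $\PA$ such that
\begin{align}\label{eqW}
	\PA \vdash \PR_\PA(\gdl{h(a)}) \to h(\Box a) \quad \text{for all}\ a.
\end{align}
We use $h$ to decide an r.e.~nonrecursive set $E$.

For each $e$ and each $m \geq 1$, apply Lemma \ref{Split} with $W = \PA$, with $X_1 = \emptyset$, and with $0 = 0$ as $\varphi$.
As $X_0$, take the r.e.~set which is $\{0 \neq 0\}$ if $e \in E$ and is empty otherwise.
We effectively obtain sentences $\psi_{e, m}$.
If $e \in E$, then they are provable in $\PA$.
If $e \notin E$, then $\PA + \neg \psi_{e, m}$ is $\Sigma_m$-conservative over $\PA$.
In the latter case, any sentence which implies $\psi_{e, m}$ over $\PA$ for all $m$ is refutable in $\PA$.

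Let $\sigma_e$ be the $\Sigma_1$ sentence saying that $e$ enters $E$ at some step $s$, and that for each $m$ with $1 \leq m \leq s$ the computation of $\psi_{e, m}$ terminates with a theorem of $\PA$.
If $e \in E$, then $\sigma_e$ is true, and so $\PA \vdash \sigma_e$.
If $e \notin E$, then $\PA \vdash \sigma_e \to \PR_\PA(\gdl{\psi_{e, m}})$ for each $m$, because $\PA$ proves that $e$ does not enter $E$ before step $m$.

By searching for proofs, we can find $a_e$ and $b_{e, m}$ such that $h(a_e)$ and $h(b_{e, m})$ are $\PA$-provably equivalent to $\sigma_e$ and $\psi_{e, m}$, respectively.
If $e \in E$, then $V \vdash a_e$, and so $\PA \vdash a_e[1]$.

Suppose $e \notin E$.
By (\ref{eqW}), $V \vdash a_e \to \Box b_{e, m}$, and hence $\PA \vdash a_e[1] \to b_{e, m}[0]$.
Thus $V \vdash q_0 \land a_e[1] \to b_{e, m}$ for all $m$.
So $h(q_0 \land a_e[1])$ implies every $\psi_{e, m}$, and is therefore refutable.
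It follows that $V \vdash \neg (q_0 \land a_e[1])$, that is, $\PA \vdash \neg a_e[1]$.

Hence $E$ is recursive, a contradiction.
\end{proof}

The map $\varphi \mapsto \neg F(\neg \varphi)$ is a jump for $\PA$.
Indeed, if $V \vdash \Box a \to a$, then $\PA \vdash a[k]$ for all $k$ by induction on $k$.
So the word ``bounded'' cannot be omitted from Corollary \ref{Jump}.
This leaves the following problem.

\begin{prob}
Characterize, without reference to arithmetical complexity, the jumps for which the conclusion of Corollary \ref{Jump} holds.
\end{prob}

\begin{thebibliography}{99}

\bibitem{Ara90}
Toshiyasu Arai.
\newblock Derivability conditions on Rosser's provability predicates.
\newblock {\em Notre Dame Journal of Formal Logic}, 31(4):487--497, 1990.

\bibitem{Fef60}
Solomon Feferman.
\newblock Arithmetization of metamathematics in a general setting.
\newblock {\em Fundamenta Mathematicae}, 49:35--92, 1960.

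\bibitem{FRW13}
Sy-David Friedman, Michael Rathjen, and Andreas Weiermann.
\newblock Slow consistency.
\newblock {\em Annals of Pure and Applied Logic}, 164(3):382--393, 2013.

\bibitem{Goed31}
Kurt G\"odel.
\newblock \"Uber formal unentscheidbare S\"atze der Principia Mathematica und verwandter Systeme I.
\newblock {\em Monatshefte f\"ur Mathematik und Physik}, 38:173--198, 1931.

\bibitem{Gua79}
David Guaspari.
\newblock Partially conservative extensions of arithmetic.
\newblock {\em Transactions of the American Mathematical Society}, 254:47--68, 1979.

\bibitem{HP93}
Petr H\'ajek and Pavel Pudl\'ak.
\newblock {\em Metamathematics of First-Order Arithmetic}.
\newblock Springer, Berlin, 1993.

\bibitem{Hen52}
Leon Henkin.
\newblock A problem concerning provability.
\newblock {\em The Journal of Symbolic Logic}, 17(2):160, 1952.

\bibitem{HB39}
David Hilbert and Paul Bernays.
\newblock {\em Grundlagen der Mathematik}, volume II.
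\newblock Springer, Berlin, 1939.

\bibitem{Jer73}
Robert~G. Jeroslow.
\newblock Redundancies in the Hilbert--Bernays derivability conditions for G\"odel's second incompleteness theorem.
\newblock {\em The Journal of Symbolic Logic}, 38(3):359--367, 1973.

\bibitem{Kri62}
Saul~A. Kripke.
\newblock ``Flexible'' predicates of formal number theory.
\newblock {\em Proceedings of the American Mathematical Society}, 13:647--650, 1962.

\bibitem{Kur20}
Taishi Kurahashi.
\newblock A note on derivability conditions.
\newblock {\em The Journal of Symbolic Logic}, 85(3):1224--1253, 2020.

\bibitem{Kur25}
Taishi Kurahashi.
\newblock Refinements of provability and consistency principles for the second incompleteness theorem.
\newblock arXiv:2507.00955, 2025.

\bibitem{Lin03}
Per Lindstr\"om.
\newblock {\em Aspects of Incompleteness}.
\newblock Lecture Notes in Logic 10. A K Peters, 2nd edition, 2003.

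\bibitem{Lob55}
Martin~H. L\"ob.
\newblock Solution of a problem of Leon Henkin.
\newblock {\em The Journal of Symbolic Logic}, 20(2):115--118, 1955.

\bibitem{MW19}
Antonio Montalb\'an and James Walsh.
\newblock On the inevitability of the consistency operator.
\newblock {\em The Journal of Symbolic Logic}, 84(1):205--225, 2019.

\bibitem{PK67}
Marian~B. Pour-El and Saul Kripke.
\newblock Deduction-preserving ``recursive isomorphisms'' between theories.
\newblock {\em Fundamenta Mathematicae}, 61:141--163, 1967.

\bibitem{Sha93a}
V.~Yu. Shavrukov.
\newblock A note on the diagonalizable algebras of PA and ZF.
\newblock {\em Annals of Pure and Applied Logic}, 61:161--173, 1993.

\bibitem{Sha93b}
V.~Yu. Shavrukov.
\newblock Subalgebras of diagonalizable algebras of theories containing arithmetic.
\newblock {\em Dissertationes Mathematicae}, 323, 1993.

\bibitem{Vis16}
Albert Visser.
\newblock Transductions in arithmetic.
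\newblock {\em Annals of Pure and Applied Logic}, 167(3):211--234, 2016.

\bibitem{Vis20}
Albert Visser.
\newblock Another look at the second incompleteness theorem.
\newblock {\em The Review of Symbolic Logic}, 13(2):269--295, 2020.

\bibitem{Vis21}
Albert Visser.
\newblock Cyclic Henkin logic.
\newblock arXiv:2101.11462, 2021.

\bibitem{Wal20}
James Walsh.
\newblock A note on the consistency operator.
\newblock {\em Proceedings of the American Mathematical Society}, 148(6):2645--2654, 2020.

\end{thebibliography}

\end{document}
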